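# A short proof of the deformation theorem for quantum Verma-type modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Futorny, Grishkov and Melville states that every Verma-type module $M_J(\lambda)$ of integral weight over an untwisted affine Kac–Moody algebra $\mathfrak g$ is the classical limit of a $U_q(\mathfrak g)$-module $M_J^q(\lambda)$ with the same weight multiplicities. We give a short proof of this theorem, and of the monomial basis for $M_J^q(\lambda)$, for all $J$ and at all levels. The proof uses no quantum PBW theorem and no commutation formulas between quantum root vectors.

## Introduction

The root system of an affine Kac–Moody algebra $\mathfrak g$ has closed partitions that are not conjugate to the usual one. They were classified by Jakobsen and Kac [JK] and by Futorny [Fu1], and are represented by sets $S_J$, where $J$ is a set of nodes of the finite Dynkin diagram. Induction from the corresponding Borel subalgebras gives the Verma-type modules $M_J(\lambda)$, which in general have weight spaces of both finite and infinite dimension.

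Lusztig [Lu1] introduced the method of deforming highest weight modules through an $\mathbb A$-form. Cox, Futorny, Kang and Melville [CFKM] applied it to the imaginary Verma modules of $A_1^{(1)}$. Futorny, Grishkov and Melville [FGM, Theorem 3.5 and Proposition 5.5] then treated all untwisted $\mathfrak g$ and all $J$. Their argument starts from Beck's convex PBW basis [Be1, Be2] and the Beck–Kac filtration [BK], and rearranges monomials in six stages, one family of roots at a time. For $J=\emptyset$, Cox, Futorny and Misra [CFM] later built a PBW basis of $U_q(\mathfrak g)$ adapted to the partition, using results of Beck and Damiani. Arias, Futorny and Misra [AFM] recently carried the rearrangement method over to twisted imaginary Verma modules.

In this paper the convex PBW theory is replaced by two observations. The first is that any one relation in $M_J^q(\lambda)$ involves only finitely many roots of $S_J$, and a translation in the Weyl group makes all of them positive. The relation can therefore be moved into an ordinary Verma module and specialized there. This identifies the classical limit and proves that the expected monomials are linearly independent. The second is that the generators $E_i$ and $F_j$ commute modulo shorter words. The size of the module is therefore bounded by what the $E_i$ alone and the $F_j$ alone produce from the generating vector, and this can be estimated at $q=1$. The two bounds agree.

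The ingredients have precedents. Large powers of a translation appear in Beck's proof of convexity [Be2, Lemmas 5 and 6], and in Arkhipov's description of Wakimoto modules as limits of twisted Verma modules [Ar]. Linear independence is obtained by specialization in [Be1, §6]. Word length is the total height of [DK, BK], and [FGM] also commutes positive and negative root vectors modulo lower terms. Our contribution is Propositions 3.2 and 4.1, which make the rest of that machinery unnecessary.

Section 1 lists the standard facts that we use, and Section 2 recalls the classical modules. The two observations are proved in Sections 3 and 4, and the deformation theorem follows in Section 5. General references are [K] for Kac–Moody algebras, [Fu2] for Verma-type modules, and [HK, Lu2] for quantum groups.

## 1. Preliminaries

**1.1.** Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the untwisted affine algebra attached to a simple complex Lie algebra $\dot{\mathfrak g}$ of rank $N$. Put $\dot I=\{1,\dots,N\}$ and $I=\dot I\cup\{0\}$. The Chevalley generators are $e_i,f_i$ $(i\in I)$. The $h_i$ and $d$ form a basis of $\mathfrak h$, and the simple roots satisfy $\alpha_j(h_i)=a_{ij}$ and $\alpha_j(d)=\delta_{j0}$. The algebras $\mathfrak n_\pm$ are presented by the Serre relations [K, Theorem 9.11].

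We write $\Delta=\Delta_+\cup\Delta_-$ for the roots, $\delta$ for the null root, and $W=\langle r_i\mid i\in I\rangle$ for the Weyl group. The lattice $P$ consists of the $\mu\in\mathfrak h^*$ that are integral on the $h_i$ and on $d$. When roots serve as labels for root vectors, they are counted with multiplicity.

**1.2.** Let $d_i$ be the relatively prime positive integers with $d_ia_{ij}=d_ja_{ji}$. Put $q_i=q^{d_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. Let $\Gamma$ be the free abelian group on $K_i$ $(i\in I)$ and $D$. Each $\mu\in P$ defines a character $q^\mu$ of $\Gamma$ by
$$q^\mu(K_i)=q_i^{\mu(h_i)},\qquad q^\mu(D)=q_0^{\mu(d)}.$$
The $\mathbb C(q)$-algebra $U_q=U_q(\mathfrak g)$ is generated by $\Gamma$ and $E_i,F_i$ $(i\in I)$, subject to the quantum Serre relations and, for $K\in\Gamma$,
$$KE_iK^{-1}=q^{\alpha_i}(K)E_i,\qquad KF_iK^{-1}=q^{-\alpha_i}(K)F_i,\qquad [E_i,F_j]=\delta_{ij}H_i .$$
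Here and below,
$$H_i=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad H_d=\frac{D-D^{-1}}{q_0-q_0^{-1}}.$$
A vector has weight $\mu$ if $\Gamma$ acts on it by $q^\mu$. Then $H_i$ and $H_d$ act on it by $[\mu(h_i)]_i$ and $[\mu(d)]_0$. By the usual triangular decomposition, the ordinary Verma module $M^q(\mu)$ is freely generated by its highest weight vector over the subalgebra $U_q^-$ generated by the $F_i$.

**1.3.** Let $\mathbb A=\mathbb C[q,q^{-1},[n]_i^{-1}\mid i\in I,\ n>0]$. This is a principal ideal domain, and $\mathbb A/(q-1)=\mathbb C$. Let $U_{\mathbb A}^+$, $U_{\mathbb A}^-$ and $U_{\mathbb A}^0$ be the $\mathbb A$-subalgebras generated respectively by the $E_i$, by the $F_i$, and by $\Gamma$, the $H_i$ and $H_d$. Let $U_{\mathbb A}$ be the subalgebra that they generate. The defining relations give $U_{\mathbb A}=U_{\mathbb A}^-U_{\mathbb A}^0U_{\mathbb A}^+$.

The classical limit of the algebra [Lu1, DK] is a surjective $\mathbb C$-algebra homomorphism $U_{\mathbb A}\to U(\mathfrak g)$, written $u\mapsto\bar u$. It sends $E_i,F_i,H_i,H_d$ to $e_i,f_i,h_i,d$. Its kernel is the ideal generated by $q-1$ and the $K-1$, $K\in\Gamma$.

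**1.4.** Lusztig's automorphisms $T_i$ of $U_q$ [Lu2, Chapter 37], normalized as in [Be1], are given by
$$T_iE_i=-F_iK_i,\qquad T_iF_i=-K_i^{-1}E_i,\qquad T_iK_j=K_jK_i^{-a_{ij}},\qquad T_iD=DK_i^{-\delta_{i0}},$$
and, for $j\ne i$,
$$T_iE_j=\sum_{r+s=-a_{ij}}\frac{(-1)^sq_i^{-r}}{[r]_i!\,[s]_i!}E_i^sE_jE_i^r,\qquad 
T_iF_j=\sum_{r+s=-a_{ij}}\frac{(-1)^sq_i^{r}}{[r]_i!\,[s]_i!}F_i^rF_jF_i^s .$$
These formulas show that $T_i$ maps $U_{\mathbb A}$ into itself and specializes to the automorphism $\exp(\operatorname{ad}f_i)\exp(-\operatorname{ad}e_i)\exp(\operatorname{ad}f_i)$ of $\mathfrak g$, which lifts $r_i$ [K, Lemma 3.8]. For the generators $H_j$ and $H_d$, one uses the identity $KL-(KL)^{-1}=(K-K^{-1})L+K^{-1}(L-L^{-1})$.

Composing along an expression for $w\in W$, we obtain automorphisms $T$ of $U_q$ and $\tau$ of $U(\mathfrak g)$ with the following properties.

- (a) $T$ carries elements of weight $\beta$ to elements of weight $w\beta$, and $q^{w\mu}(TK)=q^\mu(K)$ for $K\in\Gamma$.
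- (b) $\tau(\mathfrak g_\beta)=\mathfrak g_{w\beta}$, and $\tau(h)=wh$ for $h\in\mathfrak h$.
- (c) If $u\in U_{\mathbb A}$, then $Tu\in U_{\mathbb A}$ and $\overline{Tu}=\tau(\bar u)$.

**1.5.** For each $\beta\in\Delta_\pm$, fix an element $E_\beta\in U_{\mathbb A}^\pm$ of weight $\beta$, such that the limits $e_\beta=\overline{E_\beta}$ form a basis of $\mathfrak n_-\oplus\mathfrak n_+$. *Nothing else is assumed about these root vectors.*

Beck's root vectors, which are the ones used in [FGM], are such a choice [Be1, §6; Be2]. Indeed, the positive real ones are braid group images of the $E_i$, and lie in $U_{\mathbb A}^+$ by [Lu2, §41.1]. The positive imaginary ones are polynomials over $\mathbb A$ in the elements $q_i^{-2}E_iE_{k\delta-\alpha_i}-E_{k\delta-\alpha_i}E_i$, and specialize to nonzero multiples of the loop elements $h_i\otimes t^k$. The negative ones come from the standard anti-involution. Some normalizations multiply the root vectors by elements of $\Gamma$. This leaves the modules below unchanged and rescales their monomial vectors by powers of $q$.

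## 2. Verma-type modules over $\mathfrak g$

Fix $J\subseteq\dot I$ and $\lambda\in P$. Choose $\xi$ in the coroot lattice of $\dot{\mathfrak g}$ with $\alpha_j(\xi)=0$ for $j\in J$ and $\alpha_i(\xi)>0$ for $i\in\dot I\setminus J$. A suitable multiple of a sum of fundamental coweights will do. The partition $\Delta=S_J\cup-S_J$ of [FGM, §2] is then given by
$$\Delta_+^J=\{\beta\in\Delta_+\mid\beta(\xi)=0\},\qquad S_J=\Delta^J_+\cup\{\beta\in\Delta\mid\beta(\xi)>0\}.$$

**Lemma 2.1.** *For every finite subset $\Sigma\subset S_J$ there is $w\in W$ with $w\Sigma\subset\Delta_+$.*

*Proof.* For each integer $n$, the group $W$ contains a translation acting on roots by $\beta\mapsto\beta+n\beta(\xi)\delta$ [K, §6.5]. It fixes the elements of $\Delta_+^J$. It makes any given root with $\beta(\xi)>0$ positive once $n$ is large. ∎

Put $\mathfrak n_{\pm J}=\bigoplus_{\beta\in\pm S_J}\mathfrak g_\beta$. The *Verma-type module* $M_J(\lambda)$ is the quotient of $U(\mathfrak g)$ by the left ideal generated by $\mathfrak n_J$ and the $h-\lambda(h)$, $h\in\mathfrak h$. Let $v_0$ be the image of $1$.

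Fix any total order on $-S_J$. An *ordered monomial* is a finite, possibly empty, sequence $m=(\beta_1\le\dots\le\beta_r)$ in $-S_J$. We set
$$e_m=e_{\beta_1}\cdots e_{\beta_r},\qquad E_m=E_{\beta_1}\cdots E_{\beta_r},\qquad |m|=\sum_k|\operatorname{ht}\beta_k| .$$
By the classical PBW theorem, the vectors $e_mv_0$ form a basis of $M_J(\lambda)$. The following consequence is well known [Fu2]. We write $\mathbb NX$ for the monoid generated by $X$.

**Proposition 2.2.** *The space $M_J(\lambda)_{\lambda-\nu}$ is nonzero exactly when $\nu\in\mathbb NS_J$. It is nonzero and finite-dimensional exactly when $\nu\in\mathbb N\Delta_+^J$, and it has dimension $1$ when $\nu=0$.*

*Proof.* The dimension is the number of ways to write $\nu$ as an unordered sum of roots from $S_J$. If $\nu(\xi)=0$, all summands lie in $\Delta_+^J\subset\Delta_+$. There are then finitely many ways, and just one for $\nu=0$. If $\nu\in\mathbb NS_J$ and $\nu(\xi)>0$, some summand $\beta$ has $\beta(\xi)>0$. It can be replaced by $(\beta-k\delta)+k\delta$ for every $k>0$. ∎

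## 3. Verma-type modules over $U_q(\mathfrak g)$

The *quantum Verma-type module* $M_J^q(\lambda)$ is the quotient of $U_q$ by the left ideal generated by
$$E_\beta\quad(\beta\in S_J),\qquad K-q^\lambda(K)\quad(K\in\Gamma).$$
This is the induced module of [FGM, §3], written by generators and relations. Let $v$ be the image of $1$.

When an element of $U_{\mathbb A}$ is expressed in these generators of the ideal, the coefficients may have poles at $q=1$. So it is not evident that a relation on $v$ specializes to a relation on $v_0$. We first recall why it does for ordinary Verma modules.

**Lemma 3.1.** *Let $\mu\in P$, and let $z$ and $z_0$ be highest weight vectors of the ordinary Verma modules $M^q(\mu)$ and $M(\mu)$. If $u\in U_{\mathbb A}$ and $uz=0$, then $\bar uz_0=0$.*

*Proof.* Since $U_{\mathbb A}=U_{\mathbb A}^-U_{\mathbb A}^0U_{\mathbb A}^+$, we can write $u=u^-+u'$, where $u^-\in U_{\mathbb A}^-$ and $u'$ lies in the left ideal of $U_{\mathbb A}$ generated by the elements
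$$E_i,\qquad K-q^\mu(K),\qquad H_i-[\mu(h_i)]_i,\qquad H_d-[\mu(d)]_0 .$$
These elements kill $z$, and their limits kill $z_0$. Thus $u^-z=0$, and so $u^-=0$ by 1.2. Hence $\bar uz_0=\overline{u'}z_0=0$. ∎

**Proposition 3.2.** *If $u\in U_{\mathbb A}$ and $uv=0$, then $\bar uv_0=0$.*

*Proof.* By the definition of $M_J^q(\lambda)$ and by the classical PBW theorem, respectively, there are finite expressions
$$u=\sum_{\beta\in\Sigma}a_\beta E_\beta+\sum_Kb_K\bigl(K-q^\lambda(K)\bigr),\tag{1}$$
$$\bar u=y+\sum_{\beta\in\Sigma}a'_\beta e_\beta+\sum_hb'_h\bigl(h-\lambda(h)\bigr).\tag{2}$$
Here $\Sigma\subset S_J$ is finite, $a_\beta,b_K\in U_q$, $a'_\beta,b'_h\in U(\mathfrak g)$ and $y\in U(\mathfrak n_{-J})$. It suffices to show that $y=0$.

Enlarge $\Sigma$ so that $y$ is a polynomial in the $e_\gamma$ with $\gamma\in-\Sigma$. Choose $w$ as in Lemma 2.1, and $T,\tau$ as in 1.4. Let $z$ and $z_0$ be highest weight vectors of $M^q(w\lambda)$ and $M(w\lambda)$.

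For $\beta\in\Sigma$, the element $T(E_\beta)$ has weight $w\beta\in\Delta_+$. It kills $z$, because $w\lambda+w\beta$ is not a weight of $M^q(w\lambda)$. Also $T(K)z=q^\lambda(K)z$ by 1.4(a). So (1) gives $T(u)z=0$. By Lemma 3.1 and 1.4(c), it follows that $\tau(\bar u)z_0=0$.

In the same way, 1.4(b) shows that $\tau(e_\beta)$, for $\beta\in\Sigma$, and $\tau(h)-\lambda(h)$ kill $z_0$. So (2) gives $\tau(y)z_0=0$. But $\tau(y)\in U(\mathfrak n_-)$, since $-w\Sigma\subset\Delta_-$, and $z_0$ generates $M(w\lambda)$ freely over $U(\mathfrak n_-)$. Therefore $y=0$. ∎

**Corollary 3.3.** *The vectors $E_mv$ are linearly independent over $\mathbb C(q)$.*

*Proof.* A nontrivial relation $\sum c_mE_mv=0$ can be rescaled so that the $c_m$ lie in $\mathbb C[q]$ and do not all vanish at $1$. Proposition 3.2 then gives the nontrivial relation $\sum c_m(1)e_mv_0=0$, which is impossible. ∎

## 4. $\mathbb A$-forms and bases

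The *$\mathbb A$-form* of $M_J^q(\lambda)$ is $M_J^{\mathbb A}(\lambda)=U_{\mathbb A}v$. Let $M_n$ be the $\mathbb A$-span of the vectors obtained by applying to $v$ words of length at most $n$ in the $E_i$ and $F_i$. Put $M_n=0$ for $n<0$.

Each word sends $v$ to a weight vector, on which $U_{\mathbb A}^0$ acts by scalars in $\mathbb A$. Hence $M_J^{\mathbb A}(\lambda)=\bigcup_nM_n$. For the same reason, the relation $[E_i,F_j]=\delta_{ij}H_i$ gives the following rule.

$(*)$ *Interchanging adjacent letters $E_i$ and $F_j$ in a word of length $n$ does not change the resulting vector modulo $M_{n-1}$.*

Let $p_n$ be the number of ordered monomials with $|m|=n$, and let $p_n^\pm$ count those whose roots all lie in $\Delta_\pm$. These numbers are finite. Separating the positive and negative roots of a monomial gives
$$p_n=\sum_{a+b=n}p_a^-p_b^+ .\tag{3}$$

**Proposition 4.1.** *The $\mathbb A$-module $M_n/M_{n-1}$ can be generated by $p_n$ elements.*

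*Proof.* Let $U_b^+$ and $U_b^-$ be the $\mathbb A$-spans of the words of length $b$ in the $E_i$ and in the $F_i$, respectively. Put $V_b^\pm=U_b^\pm v$. If $y\in U_a^-$, $x\in U_b^+$ and $a+b=n$, then $(*)$ gives
$$y(xv)\equiv x(yv)\pmod{M_{n-1}}.$$
The left side depends on $x$ only through $xv$, and the right side depends on $y$ only through $yv$. We therefore have a well-defined $\mathbb A$-linear map
$$\bigoplus_{a+b=n}V_a^-\otimes_{\mathbb A}V_b^+\longrightarrow M_n/M_{n-1},\qquad yv\otimes xv\longmapsto yxv .\tag{4}$$
It is surjective by $(*)$. Each $V_b^\pm$ is finitely generated and lies in a $\mathbb C(q)$-vector space, so it is free over the principal ideal domain $\mathbb A$. By (3), it remains to show that its rank is at most $p_b^\pm$.

Let $V^+=U_{\mathbb A}^+v=\bigoplus_bV_b^+$, where the sum is direct by weights. On $V^+/(q-1)V^+$ the operators $E_i$ satisfy the classical Serre relations. This quotient is thus a $U(\mathfrak n_+)$-module, on which each $x\in U_{\mathbb A}^+$ acts as $\bar x$. It is generated by the image of $v$, and this image is killed by $e_\beta$ for all $\beta\in S_J\cap\Delta_+$.

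Apply the classical PBW theorem to $\mathfrak n_+$, with these $e_\beta$ placed last. It shows that the quotient is spanned by the images of the $E_mv$, where $m$ has all its roots in $-S_J\cap\Delta_+$. Such a vector $E_mv$ lies in $V^+_{|m|}$. Hence
$$\operatorname{rank}_{\mathbb A}V_b^+=\dim_{\mathbb C}V_b^+/(q-1)V_b^+\le p_b^+ .$$
The same argument, with the $F_i$ and $\mathfrak n_-$, applies to $V_b^-$. ∎

**Theorem 4.2.** *The vectors $E_mv$ form a $\mathbb C(q)$-basis of $M_J^q(\lambda)$, and $M_J^{\mathbb A}(\lambda)$ is a free $\mathbb A$-module.*

*Proof.* For each $n$, lift $p_n$ generators of $M_n/M_{n-1}$ to a family $B_n$ in $M_n$. The families $B_0,\dots,B_n$ together have $p_0+\dots+p_n$ members and generate $M_n$. On the other hand, $M_n$ contains the $p_0+\dots+p_n$ vectors $E_mv$ with $|m|\le n$, and these are independent by Corollary 3.3. So both collections are bases of the vector space $\mathbb C(q)M_n$. Taking the union over $n$, we see that the $E_mv$ form a basis of $M_J^q(\lambda)$, and that the $B_n$ together form an $\mathbb A$-basis of $M_J^{\mathbb A}(\lambda)$. ∎

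The order on $-S_J$ was arbitrary, so Theorem 4.2 includes [FGM, Theorem 3.5].

## 5. The classical limit

Put $M_J^{\mathbb A}(\lambda)_\mu=M_J^{\mathbb A}(\lambda)\cap M_J^q(\lambda)_\mu$. The $\mathbb A$-form is spanned by weight vectors, so it is the direct sum of these submodules. Each $K\in\Gamma$ acts on a weight vector by a power of $q$, and so acts as the identity on
$$\overline M_J(\lambda)=M_J^{\mathbb A}(\lambda)/(q-1)M_J^{\mathbb A}(\lambda).$$
By 1.3, this quotient is a $U(\mathfrak g)$-module, called the *classical limit*. Since $[n]_i$ takes the value $n$ at $q=1$, its $\mu$-weight space is $M_J^{\mathbb A}(\lambda)_\mu/(q-1)M_J^{\mathbb A}(\lambda)_\mu$.

**Theorem 5.1** ([FGM, Proposition 5.5]). *Let $\mathfrak g$ be an untwisted affine Kac–Moody algebra, $J\subseteq\dot I$ and $\lambda\in P$. Then $M_J^q(\lambda)$ is a quantum deformation of $M_J(\lambda)$ that preserves the weight space decomposition. More precisely:*

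1. *Each $M_J^{\mathbb A}(\lambda)_\mu$ is a free $\mathbb A$-module, and $\mathbb C(q)\otimes_{\mathbb A}M_J^{\mathbb A}(\lambda)_\mu\cong M_J^q(\lambda)_\mu$.*
2. *$\overline M_J(\lambda)\cong M_J(\lambda)$ as $U(\mathfrak g)$-modules.*
3. *$\dim_{\mathbb C(q)}M_J^q(\lambda)_\mu=\dim_{\mathbb C}M_J(\lambda)_\mu$ for every $\mu\in P$. This dimension is nonzero exactly when $\lambda-\mu\in\mathbb NS_J$. It is nonzero and finite exactly when $\lambda-\mu\in\mathbb N\Delta_+^J$, and it equals $1$ for $\mu=\lambda$.*

*Proof.* By Theorem 4.2, $M_J^{\mathbb A}(\lambda)_\mu$ is a submodule of a free module over a principal ideal domain, so it is free. It spans $M_J^q(\lambda)_\mu$ over the fraction field $\mathbb C(q)$. This proves the first assertion.

The image of $v$ in $\overline M_J(\lambda)$ has weight $\lambda$ and is killed by $\mathfrak n_J$. So there is a homomorphism $M_J(\lambda)\to\overline M_J(\lambda)$ that sends $\bar uv_0$ to the class of $uv$, for all $u\in U_{\mathbb A}$. By Proposition 3.2, the map $uv\mapsto\bar uv_0$ is well defined on $M_J^{\mathbb A}(\lambda)$. It vanishes on multiples of $q-1$, and so induces the inverse homomorphism. This proves the second assertion.

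Both dimensions in the third assertion now equal the rank of $M_J^{\mathbb A}(\lambda)_\mu$. The remaining statements follow from Proposition 2.2. ∎

We close with two remarks on the formulation in [FGM]. Neither is used above.

**Remark 5.2.** The finiteness condition is written in [FGM] as $\lambda-\mu\in Q_+^J$, where $Q_+^J$ is defined as $(\mathbb Z\delta+\sum_{j\in J}\mathbb Z\alpha_j)\cap\mathbb N\Delta_+$. This set should be read as $\mathbb N\Delta_+^J$, which can be smaller. For example, take $D_4^{(1)}$ and let $J=\{2\}$ be the central node. Then $\delta-2\alpha_2$ lies in the first set but not in $\mathbb NS_J$, so the corresponding weight space is zero, already for $M_J(\lambda)$.

**Remark 5.3.** For Beck's root vectors, the $E_mv$ are themselves an $\mathbb A$-basis of $M_J^{\mathbb A}(\lambda)$ (cf. [FGM, Proposition 4.2]). This refinement follows from (4) and the convexity formula [BK, Proposition 1.7(c)]. That formula says that, for positive roots $\alpha\prec\beta$ in Beck's order, $E_\beta E_\alpha$ equals a power of $q$ times $E_\alpha E_\beta$, plus an $\mathbb A$-combination of products of $E_\gamma$ with $\alpha\prec\gamma\prec\beta$.

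Indeed, attach to each product of positive root vectors the list of its roots in $\prec$-decreasing order. Interchanging two adjacent factors changes the product by a unit, modulo products of the same weight with lexicographically smaller lists. There are finitely many lists of each weight. By induction, $U_{\mathbb A}^+$ is spanned over $\mathbb A$ by the products arranged in any prescribed order, and the same holds for $U_{\mathbb A}^-$. Placing the roots of $S_J$ last, we find that each $V_b^\pm$ is spanned over $\mathbb A$ by vectors $E_mv$. By (4) and $(*)$, the same is true of each $M_n/M_{n-1}$, and hence of $M_J^{\mathbb A}(\lambda)$. Independence is Corollary 3.3.
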